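\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Averaging theory and the exponential confinement of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Averaging theory, bifurcation theory, rotated vector fields, invariant tori, structural stability}
\subjclass[2020]{34C29, 34C23, 37C20, 37G10, 58K35}

\begin{abstract}
Once the centre manifold is two-dimensional, a bifurcation of an averaged system does not survive intact in the periodically forced system: separatrices split, tori break, and chaos appears. We prove that this is confined to an exponentially small set of parameters, whatever the codimension of the bifurcation. We assume only that the guiding family is $\mathcal K$-versal and that one parameter rotates the vector field. For analytic systems, outside a set of parameters of measure $e^{-c/\e}$, all recurrent motion lies on finitely many hyperbolic periodic orbits and normally hyperbolic tori, which continue the equilibria and limit cycles of the averaged field. For smooth systems the exceptional measure is flat in $\e$. In the plane the result is global, and no knowledge of the bifurcation diagram is needed. The proof rests on a quantitative Andronov--Pontryagin theorem with a universal power law.
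\end{abstract}

\maketitle

\section{Introduction}

Averaging replaces a periodic system $\dot x=\e F(t,x,\mu,\e)$ by an autonomous one, whose leading term $\dot x=g_\ell(x,\mu)$ is the \emph{guiding system}. Its hyperbolic equilibria and limit cycles give periodic orbits and invariant tori of the forced system \cite{GH,SVM,NP}. These theorems lose uniformity as $\mu$ approaches a bifurcation, and one would like to know what the forced system does there.

Pereira, Jeffrey and Novaes \cite{PJN} answered this for the fixed points of the stroboscopic map. If the guiding family is $\mathcal K$-universal, its surface of equilibria persists. Pereira \cite{Pe} recently obtained topological equivalence when the centre manifold is one-dimensional, and extended the treatment of nondegenerate Hopf points in \cite{CN}. In centre dimension two, topological equivalence with a flow fails in general. Forcing locks the phase on invariant tori, breaks them near a multiple cycle \cite{Ch}, and turns separatrix loops into tangles. The appropriate question is then for how many parameters the averaged picture is wrong.

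This has been answered for particular bifurcations. Fiedler and Scheurle \cite{FS} showed that a nondegenerate homoclinic loop opens into an exponentially thin wedge of parameters. Broer, Roussarie and Sim\'o \cite{BRS} treated the Bogdanov--Takens bifurcation (see also \cite{GN}), and Broer and Roussarie \cite{BR} developed the idea under the name of \emph{exponential confinement of chaos}. To our knowledge, these results all start from a known bifurcation diagram of the flow. Few such diagrams are known, and generic three-parameter families on the sphere can already be structurally unstable \cite{IKS}. Uniform finiteness of limit cycles has recently been announced \cite{OAI,HA}, but a count of cycles does not tell us how large a perturbation a phase portrait can withstand.

Here we prove exponential confinement without knowing the diagram. The hypotheses are $\mathcal K$-versality, as in \cite{PJN}, and one parameter that rotates the field. They cover degenerate Hopf points and nilpotent singularities of every order, equilibria with zero linear part, and, in the plane, arbitrary multiple cycles and polycycles. The topological codimension may be infinite.

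By a theorem of Neishtadt \cite{Ne}, an analytic forced system is exponentially close to an autonomous one. We therefore need to show that the parameters at which a planar field fails to withstand perturbations of size $\delta$ have measure at most a \emph{power} of $\delta$. This is a quantitative form of the theorems of Andronov--Pontryagin and Peixoto \cite{AP,Pei}. Gronwall estimates cannot give it, since transit times near a bifurcation are themselves powers of $1/\delta$. (For a quantitative Kupka--Smale theorem, with bounds depending on the period, see \cite{Yo}.)

Our main observation is that, in a family of rotated fields in the sense of Duff \cite{Du}, only $O(L)$ orbit arcs of duration at most $L$ join two given points. The area formula, used as in the counting of geodesic arcs \cite{BB}, then shows that the sensitivity of orbits is on average polynomial. To make the estimates uniform near equilibria we measure distances in units of the speed, following Liao \cite{Li}.

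Section~\ref{sec:results} states the results. Section~\ref{sec:examples} applies them, and shows that an exponentially small exceptional set does occur and that neither hypothesis can be dropped. Section~\ref{sec:prelim} lists the known facts we use, and Section~\ref{sec:proofs} contains the proofs.

\section{Overview of results}\label{sec:results}

We study systems in the standard form
\begin{equation}\label{eq:std}
\dot x=\sum_{i=1}^N\e^iF_i(t,x,\mu)+\e^{N+1}\tilde F(t,x,\mu,\e),\qquad x\in D,\quad \mu\in\Sigma,
\end{equation}
where $D\subset\R^n$ and $\Sigma\subset\R^k$ are open, $0\in\Sigma$, and all functions are $C^\infty$ and $T$-periodic in $t$. We call \eqref{eq:std} \emph{analytic} if these functions extend smoothly to a fixed complex neighbourhood of $D\times\Sigma$, holomorphically in $(x,\mu)$. Let $g=g_\ell$ be the first averaged function that is not identically zero, and put $f=g(\cdot,0)$.

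The family of maps $x\mapsto x+\e^\ell\Delta(x,\mu,\e)$ is the stroboscopic map of such a system, with $g=\Delta(\cdot,\cdot,0)/T$, as one sees by differentiating an isotopy $x+\chi(t)\e^\ell\Delta$. Our results therefore apply to near-identity maps as well.

We write $|\cdot|$ for Lebesgue measure, $K_d$ for the closed $d$-neighbourhood of $K$, $J$ for the rotation of the plane by $\pi/2$, and $u\wedge v=\langle Ju,v\rangle$.

\subsection{Tame systems}
An \emph{elementary set} of a periodic system is the set swept out in the extended phase space by a hyperbolic fixed point, or by a normally hyperbolic $C^1$ invariant circle, of the stroboscopic map. It is thus a periodic orbit or a torus.

\begin{definition}
A periodic system is \emph{tame} in a compact set $U$ if it has disjoint elementary sets $\Lambda_1,\dots,\Lambda_m$ with the following property. Every solution that stays in $U$ for all $t\in\R$ either lies on some $\Lambda_i$, or tends to $\Lambda_i$ as $t\to-\infty$ and to $\Lambda_j$ as $t\to+\infty$, where $i<j$. If $n=2$, we also require that $\Lambda_i$ and $\Lambda_j$ are not both saddles.
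\end{definition}

A tame system has no homoclinic or heteroclinic cycles between elementary sets in $U$. Every invariant measure in $U$ is carried by the $\Lambda_i$, so the topological entropy there is zero. The next definition ties the elementary sets to an autonomous field. For a perturbation $p(t,x)$, let $\|p\|=\sup_t\|p(t,\cdot)\|_{C^1}$ if $n=2$, and $\|p\|=\sup_t\|p(t,\cdot)\|_{C^4}$ if $n>2$. The derivatives involved are assumed continuous in $(t,x)$.

\begin{definition}
A vector field $X$ is \emph{$\delta$-tame} in $U$ if it has hyperbolic equilibria and limit cycles $\Gamma_1,\dots,\Gamma_m$, with compact neighbourhoods $N_1,\dots,N_m$, such that the following holds for every $p$ that is periodic in $t$, of any period, and has $\|p\|\le\delta$. The solutions of
\begin{equation}\label{eq:pert}
\dot x=X(x)+p(t,x)
\end{equation}
that stay in $N_i$ for all time form an elementary set $\Lambda_i(p)$ of the same kind and stability as $\Gamma_i$, and \eqref{eq:pert} is tame in $U$ with these sets. We call $\Lambda_i(p)$ the \emph{continuation} of $\Gamma_i$.
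\end{definition}

\subsection{Versality and rotation}
Let $n=2$ and let $K\subset D$ be compact. Our hypotheses involve only $f$ and $\p_\mu g(\cdot,0)$. Below, $\xi$ denotes a smooth vector field and $M$ a smooth matrix function.
\begin{enumerate}[label=(H\arabic*)]
\item The zeros of $f$ in $K$ are isolated, and $g$ unfolds them $\mathcal K$-versally. That is, given a germ of vector field $E_z$ at each such zero $z$, there are one vector $v\in\R^k$ and germs $\xi_z,M_z$ with
\[E_z=\p_\mu g(\cdot,0)\,v+Df\,\xi_z+M_zf.\]
\item There are $v\in\R^k$, $\xi$ and $M$ such that, near $K$,
\[\p_\mu g(\cdot,0)\,v+Df\,\xi-D\xi\, f=Mf,\qquad u\wedge M(x)u>0\quad\text{for all }u\ne0.\]
\end{enumerate}
Hypothesis (H2) says that one direction in parameter space rotates the field, up to a change of coordinates. Locally it usually suffices that some parameter changes the trace without changing the catastrophe, as we prove in the Appendix.

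\begin{proposition}\label{prop:trace}
Let $f(0)=0$, and let $Df(0)$ be nonzero and traceless. Suppose that $\p_\mu g(\cdot,0)v+Df\,\xi=M_1f$ near $0$, and that $\dv g$ has nonzero derivative at $(0,0)$ in the direction $(\xi(0),v)$. Then {\rm(H2)} holds for $K=\{0\}$.
\end{proposition}

For $n>2$, suppose that $f(0)=0$ and that $Df(0)$ has exactly two eigenvalues on the imaginary axis, counted with multiplicity. Split $x=(y,z)$ and $g=(g^c,g^h)$ along the centre and hyperbolic subspaces. Solving $g^h=0$ for $z$ and substituting in $g^c$ gives a smooth planar family, the \emph{reduced family}.

We call $(g,K)$ \emph{admissible} in two cases: if $n=2$ and (H1), (H2) hold; or if $n>2$, $K=\{0\}$, and the reduced family satisfies (H1), (H2) at the origin.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $(g_\ell,K)$ be admissible. There are a compact neighbourhood $U$ of $K$, a ball $\Sigma_0$ about $0$ and, for all small $\e>0$, sets $\mathcal B_\e\subset\Sigma_0$ such that \eqref{eq:std} is tame in $U$ for every $\mu\in\Sigma_0\setminus\mathcal B_\e$, and
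\[|\mathcal B_\e|=O(\e^j)\quad\text{for every }j.\]
If \eqref{eq:std} is analytic, then for some $c>0$
\[|\mathcal B_\e|\le\exp(-c/\e^\ell).\]
After the averaging change of variables, the elementary sets are the continuations of hyperbolic equilibria and limit cycles of an autonomous averaged field $X_\e(\cdot,\mu)$, where $X_\e\to g_\ell$ as $\e\to0$.
\end{theorem}

The sets $U$ and $\Sigma_0$ do not shrink with $\e$. The field $X_\e$ is a high-order average. It cannot be replaced by $g_\ell$, since the next averaged function already moves the bifurcation set by $O(\e)$. We make no assertion about the rotation numbers on the tori, or about the dynamics for $\mu\in\mathcal B_\e$.

\subsection{Separatrix diagrams and typical families}
In a trapping disc the connections between elementary sets persist too.

\begin{corollary}\label{cor:sep}
In Theorem~\ref{thm:main}, let $n=2$, and let $K$ be a disc on whose boundary $f$ points strictly inwards. Let $\mu\in\Sigma_0\setminus\mathcal B_\e$, with $\Sigma_0$ small. If a separatrix of a saddle of $X_\e(\cdot,\mu)$ in $K$ tends to an equilibrium or cycle $\Gamma\subset K$, then the whole corresponding separatrix of the forced system tends to the continuation of $\Gamma$. If the former leaves $K$ in backward time, so does the latter.
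\end{corollary}

For almost every family, neither hypothesis needs checking. Recall that a zero has \emph{finite multiplicity} if the ideal generated by the components of the field contains a power of the maximal ideal.

\begin{corollary}\label{cor:ae}
Let \eqref{eq:std} be planar and analytic, and let $K\subset D$ and $\Sigma_1\subset\Sigma$ be compact. Suppose that the zeros of $g_\ell(\cdot,\mu)$ in $K$ have finite multiplicity for all $\mu\in\Sigma_1$. Then there are $m$ and $c>0$ such that, for almost every small polynomial field $P$ of degree at most $m$, the system obtained by adding $\e^\ell P(x)$ to \eqref{eq:std} satisfies
\[\big|\{(\mu,\e)\in\Sigma_1\times(0,\e_1):\text{ the system is not tame in }K\}\big|\le C_P\exp(-c/\e_1^\ell)\]
for all small $\e_1$.
\end{corollary}

\subsection{A quantitative Andronov--Pontryagin theorem}
Theorem~\ref{thm:main} follows from a statement about autonomous families. Put $\alpha=1/5000$. We have not tried to optimise any exponent; what matters is that $\alpha$ does not depend on the bifurcation.

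\begin{theorem}\label{thm:robust}
Let $(g,K)$ be admissible. There are a compact neighbourhood $U$ of $K$, a ball $\Sigma_0$ about $0$, a $C^\infty$ neighbourhood $\mathcal U$ of $g$ and $\delta_0>0$ with the following property. For $X\in\mathcal U$ and $0<\delta\le\delta_0$, the field $X(\cdot,\mu)$ is $\delta$-tame in $U$, with each $N_i$ within distance $\delta^\alpha$ of $\Gamma_i$, for all $\mu\in\Sigma_0$ outside a set of measure at most $\delta^\alpha$.
\end{theorem}

In particular, the parameters at which $g(\cdot,\mu)$ is not tame have upper box dimension at most $k-\alpha$. Theorem~\ref{thm:robust} reduces in turn to the case of one rotation parameter.

\begin{theorem}\label{thm:rot}
Let $K\subset\R^2$ be compact, $d>0$, and $I$ a compact interval. Let $X_\theta(x)$ have $C^3$ norm at most $C_0$ on $\R^2\times I$, and satisfy
\begin{equation}\label{eq:rot}
|\p_\theta X_\theta|\le C_0|X_\theta|,\qquad X_\theta\wedge\p_\theta X_\theta\ge|X_\theta|^2/C_0.
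\end{equation}
Let $\eta>0$ be small in terms of $C_0,d,|I|$, and put $\delta=\eta^{2000}$. Suppose that, for some $\theta_0\in I$,
\begin{equation}\label{eq:vol}
\int_{K_{2d}}\frac{dx}{|X_{\theta_0}(x)|^2+\delta^2}\le\frac1\eta .
\end{equation}
Then $X_\theta$ is $\delta$-tame in $K$ for all $\theta\in I$ outside a set of measure at most $\eta$. Each $N_i$ lies in $K_{2d}$ and within distance $\eta^{20}$ of $\Gamma_i$.
\end{theorem}

\section{The theory in practice: degenerate bifurcations}\label{sec:examples}

The examples below are planar. Note that (H1) and (H2) remain true when further parameters are added.

\subsection{Example: Hopf points of any order}
Let $Df(0)$ have eigenvalues $\pm i\omega\ne0$, which cross the imaginary axis with nonzero speed in some direction $v$. As $Df$ is invertible, (H1) holds, and Proposition~\ref{prop:trace} applies with $\xi=-Df^{-1}\p_\mu g\,v$. Theorem~\ref{thm:main} thus holds with no condition on the Lyapunov coefficients, even if they all vanish.

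\subsection{Example: nilpotent and more degenerate equilibria}
For $m\ge2$ and any smooth $b$ with $b(0)=0$, take
\[g=\Big(x_2,\ \pm x_1^m+\sum_{j=0}^{m-2}\mu_jx_1^j+x_2\big(\mu_{m-1}+b(x)\big)\Big).\]
Modulo fields $Df\,\xi+Mf$, every germ is a combination of the $(0,x_1^j)$ with $j\le m-2$, which gives (H1). Proposition~\ref{prop:trace} applies to the direction $\mu_{m-1}$ with $\xi=0$. This covers the Bogdanov--Takens point and nilpotent cusps, saddles, foci and elliptic points of every order.

The rotation parameter may also enter at a higher order. Consider the saddle-focus example of \cite[Section 3.4]{PJN},
\[\dot x=\e(x_2,\ x_1^2+\mu_0+\sin t)+\e^2\big(0,\ x_2(c_0+c_1x_1+x_1^3)\big),\]
whose guiding system is Hamiltonian. Fix $c_1$ and treat $\mu_1=\e c_0$ as a parameter. The system is then tame near the origin for all small $\mu_0$ and bounded $c_0$, outside a set of measure at most $\e^{-1}e^{-c/\e}$.

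Finally, if $G(x,\mu)$ satisfies (H1) on any compact set, then $e^{\theta J}G(x,\mu)$ is admissible there. This includes equilibria with zero linear part, and places no restriction on the cycles and polycycles of $G(\cdot,0)$.

\subsection{Example: the exceptional set does occur}
Let $K$ be the disc of radius $4$ about the origin, and take the admissible family
\[\dot x=\e\, e^{\theta J}(x_2,-\sin x_1)+\e^{10}(0,\sin t).\]
For $\theta=0$ this is the rapidly forced pendulum, whose separatrices cross at an angle of at least $e^{-2/\e}$ for small $\e$ \cite{DS}. Compact pieces of separatrices depend smoothly on $\theta$, uniformly in $\e$. The crossing therefore persists for $|\theta|\le e^{-C/\e}$, and so $|\mathcal B_\e|\ge e^{-C/\e}$.

\subsection{Counter-examples: dropping a hypothesis}
The system $\dot x=\e(x_2,x_1^2+\mu)$ satisfies (H1), but has a centre for every $\mu<0$. In complex notation, $\dot z=\e e^{i\theta}\bar z^2+i\e^2z$ satisfies (H2), but has a centre for every $\theta$. In both cases tameness fails on an interval of parameters independent of $\e$.

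\section{Preliminaries}\label{sec:prelim}

We use the following known facts.

\subsection{High-order averaging}\label{pre:av}
Fix $j$ and a relatively compact subdomain of $D\times\Sigma$. For small $\e>0$, a $T$-periodic change of $x$ that is $O(\e)$-close to the identity, followed by a rescaling of time, takes \eqref{eq:std} to
\[\dot x=X_\e(x,\mu)+p_\e(t,x,\mu).\]
Here $X_\e\to g_\ell$ in $C^\infty$, $p_\e$ is periodic, and $\|p_\e\|\le C_j\e^j$ \cite[Lemma 2.9.1]{SVM}. In the analytic case one can achieve $\|p_\e\|\le C\exp(-c/\e^\ell)$. To do so, average to order $\ell$, apply Neishtadt's theorem \cite{Ne} with small parameter $\e^\ell$, and use Cauchy estimates.

\subsection{Preparation}\label{pre:prep}
Assume (H1). Let $\lambda=(\mu,s)$, and let $X(x,\lambda)$ be smooth with $X(x,\mu,0)=g(x,\mu)$. Then near $K\times\{0\}$ every smooth $E(x,\lambda)$ can be written, with smooth coefficients, as
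\begin{equation}\label{eq:prep}
E=\p_\mu X\,v(\lambda)+D_xX\,\xi(x,\lambda)+M(x,\lambda)X.
\end{equation}
Indeed, at each zero, take the module of germs modulo those of the form $D_xX\,\xi+MX$. By (H1) and the Malgrange preparation theorem \cite{Ma}, it is finitely generated over the functions of $\lambda$. By Nakayama's lemma, the $\p_{\mu_i}X$ generate the direct sum of these modules. Away from the zeros, $E=(EX^{\top}/|X|^2)X$. A partition of unity gives \eqref{eq:prep}.

\subsection{Hyperbolic equilibria}\label{pre:hyp}
Let the Green function of a hyperbolic matrix $A$ be bounded by $Be^{-\lambda|t|}$, with $B\ge1$. Let $R(t,x)$ be periodic, with $|D_xR|\le c\lambda/B^2$ on $\{|x|\le b\}$ and $|R(t,0)|\le c\lambda b/B$, where $c$ is a small absolute constant. Then $\dot x=Ax+R$ has exactly one solution that stays in this disc for all time. It is periodic, hyperbolic of the same type as $A$, and of size $O(B\lambda^{-1}\sup|R(t,0)|)$. Any solution that stays in the disc as $t\to+\infty$, or as $t\to-\infty$, converges to it. If $A$ is a sink, solutions starting in $\{|x|\le cb/B\}$ stay in the disc. These are the standard consequences of an exponential dichotomy \cite{Cop}.

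\subsection{Invariant manifolds}\label{pre:cm}
Consider $\dot w=Aw+R(t,w)$, where $R$ is periodic in $t$, bounded in $C^4$ in $w$, and $O(|w|^2)$. After a time-independent cut-off of $R$, the solutions of small exponential growth fill a unique invariant graph over the centre subspace. It is periodic in $t$, of class $C^3$ in $w$, tangent to that subspace at $0$, and normally hyperbolic. It contains all solutions that stay near $0$ for all time. The size of the neighbourhood and the $C^3$ bounds depend only on $A$ and the $C^4$ bound, and not on the period \cite{Va,CL}.

Elementary sets persist under $C^1$-small changes of the stroboscopic map, and remain the maximal invariant sets of fixed neighbourhoods \cite{HPS}. Moreover, solutions in $U$ of nearby systems accumulate only on chains of solutions in $U$ of the given system, so Morse decompositions continue \cite{Con}. Hence tameness in a compact set is an open property.

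\subsection{Transversals}\label{pre:jordan}
Let a piecewise $C^1$ plane curve cross a segment transversally, always in the same direction. If the curve is injective, its successive crossings are monotone along the segment. If it is a simple closed curve, it crosses at most once. This is the usual Jordan curve argument of Poincar\'e--Bendixson theory.

\section{Proof of theorems}\label{sec:proofs}

We prove the theorems in reverse order. Through Section~\ref{sec:proofrot} we assume the hypotheses of Theorem~\ref{thm:rot}. The constants $C,c>0$, and those in $O(\cdot)$, depend only on $C_0,d,|I|$, and $\eta$ is small enough to absorb them.

\subsection{Auxiliary results: orbits of rotated fields}
Put $\rho=|X_{\theta_0}|$. By \eqref{eq:rot}, $c\rho\le|X_\theta|\le C\rho$, so the zeros do not depend on $\theta$. Elsewhere $\arg X_\theta$ increases strictly with $\theta$. Cutting $I$ into boundedly many pieces, we assume that it varies by less than $1$.

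\emph{Relative} distances near $x$ are distances divided by $\rho(x)$. In these units the field has bounded derivatives up to order three, and is nearly constant on discs of small radius. Set
\[r=\eta^{510},\qquad\Omega_j=\{x\in K_{jd}:\rho(x)\ge2^{-j}r\}\quad(j=0,1,2),\qquad d\nu=\frac{dx}{\rho^2}.\]
Points within relative distance $c$ of $\Omega_j$ lie in $\Omega_{j+1}$, and $\nu(\Omega_2)\le2/\eta$ by \eqref{eq:vol}. Let $\varphi^\theta_t$ be the flow. We often omit $\theta$.

\begin{lemma}\label{lem:count}
Let $z\ne z'$ be regular points and $L\ge1$. The point $z$ is periodic for at most one $\theta$. Apart from this value, at most $CL$ pairs $(\theta,t)\in I\times(0,L]$ satisfy $\varphi_t^\theta(z)=z'$.
\end{lemma}

\begin{proof}
If $\theta_1<\theta_2$, then $X_{\theta_1}\wedge X_{\theta_2}>0$. Orbits of $X_{\theta_2}$ therefore cross those of $X_{\theta_1}$ only from right to left. Closed orbits of the two fields are thus disjoint, which proves the first claim.

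For any other $\theta$ there is at most one $t$, and the arc $\gamma$ from $z$ to $z'$ is injective. Identify $\R^2$ with $\mathbb C$, and take a continuous branch of
\[\zeta_\theta(s)=\log\frac{\gamma(s)-z}{\gamma(s)-z'},\qquad0<s<t.\]
This is an embedded line running from $\operatorname{Re}\zeta=-\infty$ to $\operatorname{Re}\zeta=+\infty$. Fix determinations of the arguments below that are continuous in $\theta\in I$. We can choose the branch so that the limits of $\operatorname{Im}\zeta_\theta$ at the two ends are
\[\arg X_\theta(z)-\arg(z-z')\qquad\text{and}\qquad\arg(z-z')-\arg X_\theta(z')+2\pi N(\theta),\]
with $N(\theta)\in\mathbb Z$.

Suppose $N(\theta_1)=N(\theta_2)$ with $\theta_1<\theta_2$. Then $\zeta_{\theta_2}$ starts above $\zeta_{\theta_1}$ and ends below it, so it crosses from left to right. This is impossible, because the change of variable preserves orientation. Hence $N$ is injective.

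On a time interval of length $c$, the direction of $\dot\gamma$ varies by less than $1$. That piece of $\gamma$ meets a suitable line through $z$ at most once, so $\arg(\gamma-z)$ changes along it by at most $2\pi$. The same holds for $z'$. Thus $|N(\theta)|\le CL$.
\end{proof}

The rate of normal expansion in relative units is
\[a=\frac{\langle DX\,JX,JX\rangle-\langle DX\,X,X\rangle}{|X|^2}=\dv X-\frac{2\langle DX\,X,X\rangle}{|X|^2}.\]
It satisfies $|a|\le C$ and $|\nabla a|\le C/\rho$. Define the \emph{sensitivity}
\[\sigma(\theta,z,t)=\int_0^t\exp\Big(\int_s^ta(\varphi_{s'}z)\,ds'\Big)ds .\]
For $L\ge1$ and $b\in(0,\infty]$, put
\[S_{L,b}(\theta)=\int_{\Omega_2}\int_0^{3L}\sigma(\theta,z,t)\,\mathbf 1\{\varphi_tz\in\Omega_2,\ |\varphi_tz-z|\le b\rho(z)\}\,dt\,d\nu(z).\]

\begin{lemma}\label{lem:mean}
We have $\int_IS_{L,\infty}\,d\theta\le CL\eta^{-2}$. For $b\le c$ we have $\int_IS_{L,b}\,d\theta\le CL\eta^{-1}b^2$.
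\end{lemma}

\begin{proof}
Along the orbit of $z$, put $u=(X\wedge\p_\theta\varphi_t)/|X|^2$. The variational equation gives
\[\dot u=au+(X\wedge\p_\theta X)/|X|^2,\qquad u(0)=0,\]
so $u\ge\sigma/C_0$. The Jacobian of $(t,\theta)\mapsto\varphi_t^\theta z$ is $u|X|^2\ge c\sigma\rho^2$. By the area formula and Lemma~\ref{lem:count},
\[\int_I\int_0^{3L}\sigma\,\mathbf 1\{\varphi_t^\theta z\in E\}\,dt\,d\theta\le CL\,\nu(E)\]
for every Borel set $E$ of regular points. Take for $E$ the set $\Omega_2$, or the disc of relative radius $b$ about $z$, and integrate over $z$.
\end{proof}

A \emph{$\kappa$-orbit} is a piecewise $C^1$ curve $\gamma$ of regular points with $|\dot\gamma-X(\gamma)|\le\kappa|X(\gamma)|$. For such a curve write
\[W(s,t)=\int_s^ta(\gamma(s'))\,ds',\qquad\Psi(t,u)=\gamma(t)+uJX(\gamma(t)).\]
For $w\le c$, the flow box
\[\mathcal F(w)=\{\varphi_{-s}\Psi(0,u_0):|u_0|\le w,\ 0\le s\le c\}\]
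has $\nu$-measure at least $cw$. It lies in $\Omega_2$ if $\gamma(0)\in\Omega_1$.

\begin{lemma}\label{lem:tube}
Let $H,L\ge1$. Let $\gamma$ be a $\kappa$-orbit on $[0,\lambda]$, with $\lambda\le L$ and $W(s,t)\le\log H$ for $s\le t$. Suppose that
\[m:=|u_0|\max_te^{W(0,t)}+HL\kappa\le c/L.\]
Then $\varphi_{\tau(t)}\Psi(0,u_0)=\Psi(t,u(t))$ on $[0,\lambda]$, where $\tau(0)=0$, $\frac12\le\dot\tau\le2$, $|u|\le Cm$ and
\[u(t)=e^{W(0,t)+O(Lm)}u_0+O(HL\kappa).\]
The integral of $a$ along this orbit from time $\tau(s)$ to time $\tau(t)$ is $W(s,t)+O(Lm)$.
\end{lemma}

\begin{proof}
Write $X\circ\Psi=V_1\p_t\Psi+V_2\p_u\Psi$. Expanding in the frame $(X,JX)$ at $\gamma(t)$ gives
\[V_1=1+O(|u|+\kappa),\qquad V_2=a(\gamma)u+O(u^2+\kappa).\]
We solve $\dot\tau=1/V_1$ and $\dot u=V_2/V_1=(a(\gamma)+O(|u|))u+O(\kappa)$. While $|u|\le c_1/L$, for a small fixed $c_1$, variation of constants gives $|u|\le Cm$. If $c$ is small this is less than $c_1/(2L)$, so the bound holds on all of $[0,\lambda]$. Substituting it back gives the formula for $u$. The last claim follows from $|\nabla a|\le C/\rho$ and $\dot\tau=1+O(m)$.
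\end{proof}

\subsection{Exclusion of parameters}
Let $Z$ be the set of zeros in $K_d$. For $z\in Z$, let $D_z$ be the closed disc of radius $\eta^{20}$ about $z$.

\begin{lemma}\label{lem:zeros}
For every $\theta$ and $z\in Z$ we have $\|DX(z)^{-1}\|\le\eta^{-2}$, and $|X(x)|\ge\eta^2|x-z|/2$ on $D_z$. The discs $D_z$ are disjoint, and $\#Z\le C/\eta$. Every $x\in K$ with $\rho(x)\le r$ lies within $Cr\eta^{-2}$ of $Z$.

Outside a set of $\theta$ of measure $C\eta^2$, every $z\in Z$ with $\det DX(z)\ge0$ satisfies
\begin{equation}\label{eq:trace}
|\tr DX(z)|>\eta^3\|DX(z)\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in K_d$ with $|X(x)|\le\eta^4$. Suppose $|DX(x)w|<\eta^2$ for some unit vector $w$. Then $|X|\le C\eta^4$ on a rectangle with sides $\eta^2$ along $w$ and $\eta^4$ across. It contributes at least $c\eta^{-2}$ to \eqref{eq:vol}, a contradiction. Hence $\|DX(x)^{-1}\|\le\eta^{-2}$.

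The inverse function theorem now gives the lower bound for $|X|$ and the claim about points with $\rho\le r$. It also shows that zeros are $c\eta^2$ apart. The disc of radius $\eta^3$ about each zero contributes at least $c$ to \eqref{eq:vol}, so $\#Z\le C/\eta$.

Let $A(\theta)=DX_\theta(z)$ have positive determinant. Linearising \eqref{eq:rot} gives $A'=MA$, with $\|M\|\le C_0$ and $u\wedge Mu\ge|u|^2/C_0$. Such an $M$ is a multiple of the identity plus $JS'$, with $S'$ symmetric and positive definite. A nonzero traceless matrix $A_0$ with $\det A_0\ge0$ equals $JS$, with $S$ symmetric and semidefinite. So
\[\tr(MA_0)=-\tr(\operatorname{adj}(S')S)\ne0.\]
By compactness, $|\tr A'|\ge c\|A\|$ whenever $|\tr A|\le c\|A\|$.

The norms $\|A(\theta)\|$ are comparable to one another. Thus $\psi=\tr A/\|A(\theta_0)\|$ satisfies $|\psi'|\le C$ everywhere, and $|\psi'|\ge c$ where $|\psi|\le c$. It follows that $|\{|\psi|\le C\eta^3\}|\le C\eta^3$. Summing over $Z$ finishes the proof.
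\end{proof}

Fix the scales
\[L_0=\eta^{-2},\qquad H_0=\eta^{-9},\qquad L_1=\eta^{-152},\qquad H_1=\eta^{-309},\]
so that $H_i=L_i^2\eta^{-5}$. Call $\theta$ \emph{good} if \eqref{eq:trace} holds at all the zeros concerned and if, for both $X$ and $-X$,
\begin{equation}\label{eq:good}
S_{L_i,\infty}(\theta)\le L_i\eta^{-4}\quad(i=0,1),\qquad S_{L_0,\eta^{24}}(\theta)\le\eta^{43}.
\end{equation}
The family $-X$ also satisfies \eqref{eq:rot}. By Lemmas~\ref{lem:mean} and~\ref{lem:zeros}, the values that are not good have measure at most $C\eta^2\le\eta$. If the family depends continuously on further parameters, goodness is a Borel condition in all the parameters jointly.

From now on we fix a good $\theta$ and a periodic $p$ with $\|p\|\le\delta$. Solutions of \eqref{eq:pert} in $\Omega_0$ are $\eta^{1000}$-orbits.

At each $z\in Z$ the eigenvalues satisfy $|\operatorname{Re}\lambda|\ge\eta^5/2$, so in dimension two the Green function is bounded by $C\eta^{-5}e^{-c\eta^5|t|}$. Section~\ref{pre:hyp} therefore applies in $D_z$. It gives a hyperbolic periodic orbit $\Lambda_z$ within $C\eta^{-10}\delta$ of $z$. If $z$ is a sink, a solution that comes within $\eta^{30}$ of $z$ then stays in $D_z$ and tends to $\Lambda_z$. The same holds for sources in backward time.

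The obstruction to shadowing is strong contraction followed by strong expansion. Define an \emph{$(H,L)$-canard} to be an $(HL^3)^{-1}$-orbit $\gamma:[t_1,t_2]\to\Omega_1$, with $t_2-t_1\le L$, such that for some $t_*\in[t_1,t_2]$
\[W(t_1,t_*)\le-\log H,\qquad W(t_*,t_2)\ge\log H.\]

\begin{lemma}\label{lem:canard}
Neither $X$ nor $-X$ has an $(H_i,L_i)$-canard, for $i=0,1$.
\end{lemma}

\begin{proof}
Drop the index $i$. Move $t_*$ to a minimum point of $W(t_1,\cdot)$. Then move $t_1$ and $t_2$ to the nearest times at which this function exceeds its minimum by $\log H$, and shift time so that $t_1=0$. Now
\[-\log H\le W(0,t)\le0,\qquad W(t_*,t_2)=\log H.\]
Lemma~\ref{lem:tube} applies for all $|u_0|\le c/L$, a width independent of $H$.

Let $z\in\mathcal F(c/L)$. Its orbit follows $\gamma$ inside $\Omega_2$, and reaches the end before time $3L$. During the last unit of time $\sigma\ge cH$, as we see by keeping only the unit interval before the passage near $\gamma(t_*)$ in the integral defining $\sigma$. Hence $S_{L,\infty}\ge cH/L=cL\eta^{-5}$, contradicting \eqref{eq:good}.
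\end{proof}

\subsection{Recurrence and invariant tori}

\begin{lemma}\label{lem:cycle}
Let $\gamma$ be a closed $\eta^{150}$-orbit in $\Omega_1$, of period $\lambda\le L_0$. Then $\gamma$ lies within relative distance $C\eta^{122}$ of a hyperbolic limit cycle $\Gamma$ of $X$. After reversing time if necessary, $\Gamma$ is attracting, and
\[q(s)=\int_{-\infty}^s\exp\Big(\int_{s'}^sa(\Gamma)\Big)ds'\qquad\text{satisfies}\qquad c\le q\le Q:=\eta^{-19}.\]
\end{lemma}

\begin{proof}
We have $\lambda\ge c$, because the velocity turns little in a short time. Extend $\gamma$ periodically, and reverse time if needed so that $W(0,\lambda)\le0$.

\emph{Step 1: $W(s,t)\le\log H_0$ for all $s\le t$.} Suppose not. Removing whole periods, we may assume $t-s<\lambda$. Then $W(t-\lambda,s)<-\log H_0$, so $\gamma$ is an $(H_0,L_0)$-canard on $[t-\lambda,t]$. This contradicts Lemma~\ref{lem:canard}.

\emph{Step 2: $W(0,\lambda)<-\eta^7$.} Suppose not, and apply Lemma~\ref{lem:tube} for $|u_0|\le\eta^{18}$. Here $H_0L_0\kappa=\eta^{139}$ and $L_0m\le2\eta^7$, so $u(\lambda)-u_0=O(\eta^{25})$. Every $z\in\mathcal F(\eta^{18})$ thus returns within relative distance $C\eta^{25}$ of itself, at a time in $[c,2L_0]$. It stays within relative distance $\eta^{24}$ of $z$ for a further time $c\eta^{24}$, during which $\sigma\ge c$. Hence $S_{L_0,\eta^{24}}\ge c\eta^{42}$, contradicting \eqref{eq:good}.

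\emph{Step 3: closing.} Apply Lemma~\ref{lem:tube} for $|u_0|\le\eta^{131}$. Now $m\le2\eta^{122}$, and
\[|u(\lambda)|\le e^{-\eta^7/2}\eta^{131}+C\eta^{139}<\eta^{131}.\]
So $u_0\mapsto u(\lambda)$ has a fixed point, which gives a closed orbit $\Gamma$ at the stated distance. It has a period at most $2L_0$ over which the integral of $a$ is at most $-\eta^7/2$. That integral equals the integral of $\dv X$, so $\Gamma$ is hyperbolic and attracting. Over shorter intervals the integral of $a$ is at most $\log H_0+1$. Summing a geometric series gives $q\le CL_0H_0\eta^{-7}\le Q$. The lower bound follows from $|a|\le C$.
\end{proof}

Let $\mathcal C$ be the set of cycles obtained in this way. It does not depend on $p$. For an attracting $\Gamma\in\mathcal C$ define
\[N_\Gamma=\{\Gamma(s)+q(s)\,y\,JX(\Gamma(s)):|y|\le Q^{-6}\}.\]
For a repelling one, do the same with time reversed. As $Q^{-6}=\eta^{114}$, the curve $\gamma$ of Lemma~\ref{lem:cycle} lies in $N_\Gamma$.

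\begin{lemma}\label{lem:torus}
If $\Gamma\in\mathcal C$ is attracting, then $N_\Gamma$ is a forward invariant annulus for \eqref{eq:pert}. The solutions that stay in it for all time form a normally hyperbolic torus $\Lambda_\Gamma$, which attracts all solutions in $N_\Gamma$. The same holds in backward time if $\Gamma$ is repelling. The set $\mathcal C$ is finite, and the sets $\Lambda_\Gamma$ and $\Lambda_z$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Take $s$ modulo the least period of $\Gamma$. The map $\Psi(s,u)=\Gamma(s)+uJX(\Gamma(s))$ is injective on squares of a small fixed size. If $\Psi(s,u)=\Psi(s',u')$ with $u,u'$ small, then $\Gamma$ crosses the short normal segment through $\Gamma(s)$ at a time near $s'$. By Section~\ref{pre:jordan} that time is $s$. Hence $\Psi$ is an embedding for $|u|\le c$.

In this chart $X=(V_1,V_2)$ is bounded in $C^2$, with $V_1(s,0)=1$, $V_2(s,0)=0$ and $\p_uV_2(s,0)=a$. The perturbation $(p_1,p_2)$ is $O(\delta/r)$ in $C^1$. Put $u=q(s)y$. The system becomes
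\[\dot s=G_1:=V_1+p_1,\qquad\dot y=G_2:=\frac{V_2+p_2}q-\frac{q'}q\,y\,G_1 .\]
The function $q'/q=a+1/q$ is bounded in $C^1$. For $|y|\le Q^{-6}$, differentiation gives
\begin{gather*}
\p_sG_1,\ \p_sG_2=O(Q^{-5}),\qquad\p_yG_1=O(Q),\\
\p_yG_2=-1/q+O(Q^{-5}),\qquad G_2|_{y=0}=O(\delta/r).
\end{gather*}
So the annulus is forward invariant, and solutions that stay in it for all time have $|y|\le CQ\delta/r$.

The slope $\omega=dy/ds$ of a tangent vector obeys
\[\dot\omega=\p_sG_2+(\p_yG_2-\p_sG_1)\,\omega-\p_yG_1\,\omega^2 .\]
The interval $|\omega|\le Q^{-3}$ is therefore forward invariant, and slopes in it approach one another at rate at least $1/(2Q)$. In particular the flow preserves the class of graphs $y=\psi(s)$ in the annulus with Lipschitz constant $Q^{-3}$.

The vertical distance from a solution to such a moving graph changes at an exponential rate at most
\[\sup\p_yG_2+Q^{-3}\sup|\p_yG_1|\le-1/(2Q).\]
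Hence the period map contracts this class of graphs. Its fixed graph attracts the annulus and is the maximal invariant set there. The contraction of slopes makes the graph $C^1$, as usual \cite{HPS}. Tangent vectors grow or decay at the rate $\p_sG_1+\omega\,\p_yG_1=O(Q^{-2})$, so it is normally hyperbolic.

Taking $p=0$ shows that no other closed orbit of $X$ meets $N_\Gamma$. The cycles in $\mathcal C$ are thus at relative distance at least $c\eta^{114}$ from one another, and there are finitely many. Each torus is within relative distance $CQ^2\delta/r$ of its cycle, so the tori are disjoint. They lie in $\Omega_2$, and so miss the orbits $\Lambda_z$.
\end{proof}

\begin{lemma}\label{lem:rec}
A solution of \eqref{eq:pert} that stays in $\Omega_0$ for a time $L_1$ meets some $N_\Gamma$ during that time.
\end{lemma}

\begin{proof}
Fix a small $c_2$. Choose a maximal family of disjoint discs of relative radius $c_2$ centred in $\Omega_0$. Each has $\nu$-measure at least $c$, so there are at most $C/\eta$ of them. The discs of triple radius cover $\Omega_0$. Through each centre draw the segment normal to $X$ of relative half-length $6c_2$.

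Our arc crosses each segment in one direction only, at times at least $c$ apart. Every subarc of duration $1$ crosses some segment. By Lemma~\ref{lem:cycle}, it suffices to find a closed $\eta^{150}$-orbit in $\Omega_1$, of period at most $L_0$, that meets the arc.

If the arc is not injective, it contains a simple closed subarc. This crosses each segment at most once, so its duration is at most $C/\eta\le L_0$.

If the arc is injective, it crosses one of the segments $N\ge c\eta L_1$ times, in monotone order. Among the pairs of consecutive crossings, at most a third are more than $3L_1/(N-1)$ apart in time. At most a third are further apart than $3/(N-1)$ times the length of the segment. So some pair has time gap at most $C/\eta$ and relative distance at most $C\eta^{151}$. Close this subarc by adding the gap vector, multiplied by a function that decreases linearly from $1$ to $0$ during an initial time $c$. The result is the required closed orbit, and it passes through the second crossing.
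\end{proof}

\subsection{Tameness of rotated fields: proof of Theorem~\ref{thm:rot}}\label{sec:proofrot}
It remains to exclude passages from one saddle to another.

\begin{lemma}\label{lem:saddle}
Let $z\in Z$ be a saddle. Let $x:[t_0,t_1]\to D_z\cap\Omega_0$ solve \eqref{eq:pert}, with $\rho(x(t_0))=r$ and $x(t_1)\in\p D_z$. Then $W(t',t_1)\le-\log H_1$ for some $t'\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let the eigenvalues be $\lambda_u$ and $-\lambda_s$, so that $\lambda_u,\lambda_s\ge\eta^2$. Let $x_u,x_s$ be the coordinates of $x-z$ along unit eigenvectors, and put $m=\max(|x_u|,|x_s|)$. Then
\[|x-z|/2\le m\le C\eta^{-2}|x-z|,\qquad c\eta^4m\le|X(x)|\le Cm.\]
Since $cr\le|x-z|\le\eta^{20}$, we have
\[\dot x_u=\lambda_ux_u+O(\eta^{18}m),\qquad\dot x_s=-\lambda_sx_s+O(\eta^{18}m).\]
The cone $|x_u|\ge|x_s|$ is forward invariant, and $m$ decreases outside it. As $m(t_1)>m(t_0)$, there is a first time $t'$ in the cone, and $m(t')\le m(t_0)\le C\eta^{-4}r$. Therefore
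\[R:=\log\frac{m(t_1)}{m(t')}\ge485\log\frac1\eta,\qquad\text{and}\qquad R\ge\tfrac34\lambda_u(t_1-t').\]
Along the solution,
\[a=\dv X-2\tfrac d{dt}\log|X|+O(\eta^{1000})\le\lambda_u-2\tfrac d{dt}\log|X|.\]
Integrating gives $W(t',t_1)\le\frac43R-2R+9\log(1/\eta)\le-309\log(1/\eta)$.
\end{proof}

Let $x(t)$ be a solution of \eqref{eq:pert} that stays in $K$ for all time. Call $t$ \emph{free} if $x(t)$ lies in no annulus $N_\Gamma$ and is further than $\eta^{30}$ from every sink and source in $Z$. We claim that
\begin{equation}\label{eq:claim}
\text{if $[t-L_1,t+L_1]$ is free, then $x(t)\in D_z$ for some saddle $z$.}
\end{equation}
Suppose not. Then $\rho(x(t))>r$ by Lemma~\ref{lem:zeros}. By Lemma~\ref{lem:rec}, the maximal interval about $t$ on which $\rho>r$ is shorter than $L_1$. At its two ends $\rho=r$, so at each of them $x$ is within $Cr\eta^{-2}$ of a saddle.

Apply Lemma~\ref{lem:saddle} at the left end, and with time reversed at the right end. This gives times $t'<t_1\le t\le t_2<t''$ in the closure of the interval with
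\[W(t',t_1)\le-\log H_1,\qquad W(t_2,t'')\ge\log H_1.\]
Taking for $t_*$ a minimum point of $W(t',\cdot)$, we find an $(H_1,L_1)$-canard on $[t',t'']$. This contradicts Lemma~\ref{lem:canard} and proves \eqref{eq:claim}.

Now assume that $x$ lies on none of the sets $\Lambda_z$, $\Lambda_\Gamma$. It cannot meet a repelling annulus, or come within $\eta^{30}$ of a source, at arbitrarily large times, since it would then stay in that annulus or in $D_z$ for all time. If it meets an attracting annulus or comes within $\eta^{30}$ of a sink, it tends to an attractor. Otherwise all large times are free. By \eqref{eq:claim}, $x$ then remains in one saddle disc, and tends to the saddle. Likewise, as $t\to-\infty$ it tends to a repeller or a saddle.

If both limits were saddles, every time would be free. By \eqref{eq:claim} the solution would stay in one $D_z$ for all time, and would be $\Lambda_z$. So at most one limit is a saddle.

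List the repellers first, then the saddles, then the attractors, and take the $D_z$ and $N_\Gamma$ as the neighbourhoods $N_i$. This proves Theorem~\ref{thm:rot}.\qed

\subsection{From versality to rotation: proof of Theorem~\ref{thm:robust}}
We first fix a smooth family $X(x,\lambda)$, where $\lambda=(\mu,s)$ and $s\in\R$, with $X(x,\mu,0)=g(x,\mu)$. We prove the conclusion for $X(\cdot,\cdot,s)$, uniformly in small $s$. Constants may now depend on this family.

\subsubsection{The rotation persists}\label{sec:persist}
Let $n=2$, and let $v_0,\xi_0,M_0$ be given by (H2). The field
\[E=\p_\mu X\,v_0+D_xX\,\xi_0-D\xi_0\,X-M_0X\]
vanishes at $\lambda=0$, so $E=\sum\lambda_iE_i$. Write each $E_i$ as in \eqref{eq:prep}, with coefficients $v_i,\xi_i,M_i$. Put
\[v=v_0-\sum\lambda_iv_i,\qquad\xi=\xi_0-\sum\lambda_i\xi_i,\qquad M=M_0+\sum\lambda_i(M_i+D_x\xi_i).\]
For small $d$ and $\lambda$ we then have, on $K_{4d}$,
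\begin{equation}\label{eq:persist}
\p_\mu X\,v+D_xX\,\xi-D_x\xi\,X=MX,\qquad u\wedge Mu\ge c|u|^2.
\end{equation}

Evaluating (H1) at the zeros shows that $(x,\mu)\mapsto X$ is a submersion near them. For a small ball $\Sigma'$ about $0$, the subset of $K_{2d}\times\Sigma'$ where $|X|\le b$ therefore has measure at most $Cb^2$. Hence, for small $b>0$,
\begin{equation}\label{eq:log}
\int_{\Sigma'}\int_{K_{2d}}\frac{dx\,d\mu}{|X|^2+b^2}\le C\log\frac1b .
\end{equation}

\subsubsection{The planar case}\label{sec:planar}
This step uses only \eqref{eq:persist}, \eqref{eq:log}, the smoothness of $(\xi,v)$, a bound for $M$, and $C^3$ bounds for $X$.

For fixed $s$, let $(\Phi_\theta(x,\mu),\mu_\theta(\mu))$ be the flow of $(\xi,v)$. Choose a short interval $I$ about $0$ and a ball $\Sigma_0$ such that, for $\theta\in I$,
\[\Phi_\theta(K_{3d})\subset K_{4d},\qquad\Phi_\theta(K_d)\supset U:=K_{d/2},\qquad\mu_\theta(\Sigma')\supset\Sigma_0.\]
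Let $\chi$ be a cut-off equal to $1$ near $K_{2d}$ and supported in $K_{3d}$. For $\mu\in\Sigma'$ define
\[Y_\theta=\chi\cdot(D_x\Phi_\theta)^{-1}X(\Phi_\theta,\mu_\theta,s).\]
By \eqref{eq:persist}, $\p_\theta Y_\theta=(D_x\Phi_\theta)^{-1}M\,D_x\Phi_\theta\,Y_\theta$. So \eqref{eq:rot} holds with a uniform constant.

A perturbation of norm $\delta$, pulled back and cut off, has norm at most $C\delta=:\eta^{2000}$. Apply Theorem~\ref{thm:rot} with $(K_d,d/2)$ in place of $(K,d)$ and with $\theta_0=0$. By \eqref{eq:log}, its hypothesis \eqref{eq:vol} fails only on a set of $\mu$ of measure $C\eta\log(1/\eta)$.

The pairs $(\mu,\theta)$ for which \eqref{eq:vol} fails or $\theta$ is not good thus form a Borel set of measure at most $C\eta\log(1/\eta)$. By Fubini's theorem, its slice $\mathcal E\subset\Sigma'$ at some $\theta\in I$ obeys a bound of the same form. For $\mu\in\Sigma_0\setminus\mu_\theta(\mathcal E)$, the field $X(\cdot,\mu,s)$ is $\delta$-tame in $U$, with $N_i$ within $C\eta^{20}$ of $\Gamma_i$. The excluded measure is at most
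\begin{equation}\label{eq:final}
C\delta^{1/2000}\log(1/\delta).
\end{equation}

\subsubsection{Higher dimensions}
Let $n>2$. Given $p$ with $\|p\|\le\delta$, put $\hat p=p/\delta$ and apply Section~\ref{pre:cm} to
\[\dot x=X(x,\lambda)+\beta^2\hat p(t,x),\qquad\dot\lambda=0,\qquad\dot\beta=0.\]
We obtain a centre manifold $z=h(t,y,\lambda,\beta)$, with bounds independent of $\hat p$. For $\beta=0$ it is a graph $h(y,\lambda)$ that depends neither on $t$ nor on $\hat p$. For $\beta=\sqrt\delta$, the equation on the manifold is a periodic perturbation, of $C^1$ norm $O(\sqrt\delta)$, of the $C^3$ field
\[Y(y,\lambda)=X^c(y,h(y,\lambda),\lambda).\]

Let $z=h^0(y,\lambda)$ solve $X^h=0$, and put $Y^0=X^c(y,h^0,\lambda)$. This is a smooth unfolding of the reduced family, so Section~\ref{sec:persist} gives smooth $v,\xi,M$ satisfying \eqref{eq:persist} for $Y^0$. By invariance of the graph and Hadamard's lemma,
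\[D_yh\,Y=X^h(y,h,\lambda)=B_1(h-h^0),\qquad Y-Y^0=B_2(h-h^0).\]
Here $B_1$ is invertible, while $B_2$ and $D_yh$ both vanish at $(y,\lambda)=0$. Hence $Y=BY^0$, where
\[B=(\mathrm{Id}-B_2B_1^{-1}D_yh)^{-1},\qquad B(0)=\mathrm{Id},\qquad DB(0)=0.\]
Let $\mathcal L$ denote differentiation along $(\xi,v)$. Then $Y$ satisfies \eqref{eq:persist} with the matrix
\[(\mathcal LB)B^{-1}+B(M+D_y\xi)B^{-1}-D_y\xi,\]
which is continuous and equals $M$ at the origin. Also $(y,\mu)\mapsto Y$ is a submersion there, so \eqref{eq:log} holds.

Section~\ref{sec:planar} now applies to $Y$, with $C\sqrt\delta$ in place of $\delta$. The bound \eqref{eq:final} is still below $\delta^\alpha$ for small $\delta$. The centre manifold is normally hyperbolic and contains all solutions that stay near $0$. So its elementary sets are elementary in $\R^n$, and tameness carries over. We thicken each planar $N_i$ by $|z-h(y,\lambda)|\le C\sqrt\delta$.

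\subsubsection{Uniformity in the family}
Suppose Theorem~\ref{thm:robust} fails. Then for each $j$ it fails with $U=K_{1/j}$, with $\Sigma_0$ of radius $1/j$ and with some $\delta\le1/j$, for a family $X_j$ as close to $g$ in $C^\infty$ as we please.

Choose bump functions $\chi_j(s)$ with disjoint supports shrinking to $0$ and with $\chi_j(2^{-j})=1$. Then choose $X_j$ so close to $g$ that $X=g+\sum_j\chi_j(s)(X_j-g)$ converges in $C^\infty$. The conclusion holds for this smooth family, with fixed $U$, $\Sigma_0$ and $\delta_0$, for all small $s$. At $s=2^{-j}$ with $j$ large, this contradicts the choice of $X_j$.\qed

\subsection{Confinement of chaos: proof of Theorem~\ref{thm:main}}
Shrink $D\times\Sigma$, and take $X_\e$ and $p_\e$ from Section~\ref{pre:av}. For small $\e$ we have $X_\e\in\mathcal U$. Apply Theorem~\ref{thm:robust} with $\delta$ equal to the bound for $\|p_\e\|$.

In the analytic case $\delta^\alpha\le\exp(-c/\e^\ell)$, with a new $c$. In the smooth case $\delta^\alpha=O(\e^{\alpha j})$, and we let $j$ tend to infinity slowly enough as $\e\to0$. Undoing the change of variables preserves tameness in a slightly smaller neighbourhood of $K$.\qed

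\subsection{Proof of Corollary~\ref{cor:sep}}
The systems $\dot x=X_\e+\beta p_\e$, for $0\le\beta\le1$, are all tame with the same neighbourhoods $N_i$. They all cross a fixed collar of $\p K$ inwards. Hence each $\Gamma_i$, and with it $N_i$, lies in the interior or in the exterior of $K$. The sets $\Lambda_i(\beta p_\e)$ and the local separatrices depend continuously on $\beta$.

Fix an unstable branch of a saddle in $K$. The pairs $(\beta,x)$ with $x$ on the local branch at time $0$ form a connected set. Each such solution tends to an attractor, and tending to a given attractor is an open condition on $(\beta,x)$. The attractor is therefore the same for all pairs. For a stable branch we argue in backward time, with leaving $K$ as one more open alternative.\qed

\subsection{Proof of Corollary~\ref{cor:ae}}
Fix $\mu_0\in\Sigma_1$ and put $f=g(\cdot,\mu_0)$. Choose $j$ so that, at each zero in $K$, the ideal of $f$ contains all germs vanishing to order $j$. Consider the family $g+P$, with parameters $(\mu,P)$. If the degree is large, it satisfies (H1) at $(\mu_0,0)$ by Hermite interpolation.

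By Weierstrass approximation and interpolation, there is a polynomial field $v$ that is as close as we like to $Jf$ in $C^j$ near $K$, and has the same $(j-1)$-jets at the zeros. Taylor's formula and a partition of unity give $v-Jf=M'f$, with $M'$ uniformly small. So (H2) holds with $\xi=0$ and $M=J+M'$.

Theorem~\ref{thm:robust} therefore applies near $(\mu_0,0)$, for polynomials of some degree $m(\mu_0)$. Cover $\Sigma_1$ by finitely many of the resulting neighbourhoods, and let $m$ be the largest degree needed. Small terms of degree between $m(\mu_0)$ and $m$ keep the averaged family inside $\mathcal U$. So the bound in the proof of Theorem~\ref{thm:main} is uniform in those terms.

The set of $(\mu,P,\e)$, with $\e>0$, at which tameness fails is measurable by Section~\ref{pre:cm}. Let $b(P,\e)$ be the measure of its slice in $\Sigma_1$. Integrating over a small ball of polynomials gives $\int b(P,\e)\,dP\le Ce^{-2c/\e^\ell}$ for some $c>0$. By Fubini's theorem, for a small fixed $\e_*$,
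\[C_P:=\int_0^{\e_*}e^{c/\e^\ell}\,b(P,\e)\,d\e\]
is finite for almost every $P$. This gives the stated bound.\qed

\appendix
\section{Rotation from a trace parameter}
We prove Proposition~\ref{prop:trace}. Put $A=Df(0)$ and $M_0=M_1-D\xi$, so that
\[\p_\mu g(\cdot,0)\,v+Df\,\xi-D\xi\,f=M_0f.\]
Taking the divergence at $0$ shows that $\tr(M_0(0)A)$ is the derivative of $\dv g$ along $(\xi(0),v)$. It is therefore nonzero.

Replacing $\xi$ by $\xi+Bf$, for a constant matrix $B$, adds $AB-BA$ to $M_0(0)$. As $A$ is not scalar, these commutators fill the plane $\{N:\tr N=\tr(NA)=0\}$. The matrices with square $-\mathrm{Id}$ span the traceless ones, so one of them, $J_1$, has $\tr(J_1A)\ne0$. We can thus arrange that $M_0(0)=a\,\mathrm{Id}+bJ_1$ with $b\ne0$.

The form $u\wedge M_0(x)u$ is then definite near $0$. Changing the signs of $v$ and $\xi$ if necessary makes it positive.\qed

\end{document}
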